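\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}

\title{Hirota bilinear approach to Dyson's Brownian motion\\
and the exact order of the multi-time Painlev\'e IV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The largest eigenvalue of the Gaussian unitary ensemble is governed by a second-order equation, the $\sigma$-form of Painlev\'e IV, in which the matrix size $N$ is only a parameter. We prove that for the joint distribution at $m$ times under Dyson's Brownian motion, the least order of such an equation is exactly $m(m+1)$. The distribution is the $\tau$-function of an explicit cubic Hamiltonian system, and a boundary condition at infinity selects the solution uniquely. The results extend to non-intersecting Brownian bridges with arbitrary starting and ending points, where the order is twice the cycle rank of a complete multipartite graph.
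\end{abstract}

\section{Introduction}
Distributions of extreme eigenvalues are among the main sources of Painlev\'e equations in probability theory. The basic finite-dimensional example is the Gaussian unitary ensemble (GUE) of $N\times N$ Hermitian matrices $A$ with density proportional to $e^{-\operatorname{tr}A^2}$ \cite{Mehta}.

\begin{thm}[Tracy--Widom \cite{TW94}]\label{thm:TW}
The function $R(s)=\frac{d}{ds}\log\mathbb{P}(\lambda_{\max}\le s)$ satisfies the $\sigma$-form of Painlev\'e IV,
\begin{equation}
(R'')^2-4(R-sR')^2+4(R')^2(R'+2N)=0.
\label{sigmaP4}
\end{equation}
\end{thm}

Kakei \cite{Kakei} rederived this theorem by Hirota's method, from a self-similar two-directional Wronskian solution of the nonlinear Schr\"odinger equation. He also proved the asymptotic formula that locates the solution in the Clarkson--McLeod family.

Now let $A(u)$ be the stationary Ornstein--Uhlenbeck process on Hermitian matrices, with the GUE as its invariant law and with correlation $e^{-|u-u'|}$. Its eigenvalues perform Dyson's Brownian motion. For fixed $u_1<\dots<u_m$, put
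\begin{equation}
F_N(s)=\mathbb{P}\bigl(\lambda_{\max}(u_k)\le s_k+s,\ k=1,\dots,m\bigr),
\qquad R_N=(\log F_N)'.
\end{equation}

Many equations for this probability are known. Tracy and Widom \cite{TW04} derived a closed system for matrix-valued auxiliary functions. Partial differential equations that also involve the times were found by Adler and van Moerbeke \cite{AvM} for $m=2$ and by Wang \cite{Wang} for all $m$. For $m=2$, Rumanov \cite{Rumanov} obtained third-order equations in $s_1,s_2$ that degenerate to \eqref{sigmaP4}. Bertola and Cafasso \cite{BC} gave isomonodromic Lax equations for the limiting Airy and Pearcey processes. Recent work gives equations that couple different values of $N$: matrix differential-difference equations in \cite{Rodriguez}, and a Toda equation for two-directional Wronskians in \cite{QR}. At a single time, several intervals lead to coupled Painlev\'e IV systems \cite{WuXu,ChenLyu}. Bridges with several ending points are treated in \cite{ADvMV}. With several starting points as well, the existence of a one-time partial differential equation is proved in \cite{AvMV}.

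To our knowledge, these works do not determine how many degrees of freedom the multi-time distribution has, and they give no lower bound for the order of an analogue of \eqref{sigmaP4}. We determine this order and give a Hamiltonian system that attains it.

Put $t_0=0$, $t_k=(1+e^{-2u_k})^{-1}$ for $1\le k\le m$, and $t_{m+1}=1$. Let $v_k=\sqrt{2t_k(1-t_k)}$ and $x_k=(s_k+s)v_k$, with $x_0=x_{m+1}=0$. For unknowns $B_{ij}$ ($0\le i\ne j\le m+1$), define
\begin{align}
H&=\sum_{i<j}(v_i-v_j)(x_i-x_j)B_{ij}B_{ji}\nonumber\\
&\qquad+\sum_{i<j<k}\Delta_{ijk}(v)\,(B_{ij}B_{jk}B_{ki}-B_{ji}B_{kj}B_{ik}),
\label{Hintro}\\
\Delta_{ijk}(v)&=(t_k-t_j)v_i+(t_i-t_k)v_j+(t_j-t_i)v_k.
\label{Delta}
\end{align}

\begin{thm}\label{thm:main}
Let $m\ge1$. In \textup{(ii)} and \textup{(iii)}, equations are required to hold identically in $s,s_1,\dots,s_m$.
\begin{enumerate}
\item[\textup{(i)}] The Hamiltonian system
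\begin{equation}
(t_i-t_j)\frac{dB_{ij}}{ds}=\frac{\partial H}{\partial B_{ji}}
\end{equation}
has exactly one solution that approaches the Hermite expressions \eqref{Hermite} as $s\to+\infty$ in the sense of \eqref{BC}. This solution has no real poles, and
\begin{equation}
F_N(s)=\exp\left[-\int_s^\infty H(s')\,ds'\right].
\end{equation}
\item[\textup{(ii)}] There is an algebraic differential equation of order $m(m+1)$, with coefficients polynomial in $N,s,s_1,\dots,s_m$, which for every $N$ is nontrivial and is satisfied by $R_N$.
\item[\textup{(iii)}] There is no such equation of lower order. More strongly, there is $c>0$ with the following property. If $R_N$, for a single $N$, satisfies a nontrivial algebraic differential equation of order less than $m(m+1)$ with coefficients rational in $s,s_1,\dots,s_m$, then the total degree of that equation in $R_N,R_N',\dots$ is at least $cN$.
\end{enumerate}
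\end{thm}

The orders are thus $2,6,12,20,\dots$. The case $m=1$ gives back Theorem \ref{thm:TW} (Appendix C). For $m\ge2$, the scalar equation in (ii) results from the system in (i) by elimination, and we do not write it out.

We prove these statements for non-intersecting Brownian bridges with any numbers of starting and ending points (Theorems \ref{thm:Wr}, \ref{thm:BC} and \ref{thm:order}). The Hamiltonian formula and the exact order also hold with several intervals at each time. As in \cite{Kakei}, we proceed from bilinear equations and a similarity reduction to Wronskian solutions and their asymptotics. The reduced system belongs to Boalch's class of simply-laced isomonodromy systems \cite{Boalch}. For the lower bound, we expand the Wronskian over integer flows on a graph and deduce that the Wronskian solutions are Zariski dense in the reduced phase space.

\section{The $n$-wave system and its Galilean reduction}
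In this section we derive the Hamiltonian system from bilinear equations.

Fix $0=T_0<T_1<\dots<T_{m+1}=1$ and a finite set of \emph{nodes} $V=V_0\sqcup\dots\sqcup V_{m+1}$, with every $V_l$ nonempty. A node $i\in V_l$ has the fixed time $t_i=T_l$ and a variable position $x_i$. We write $\partial_i=\partial/\partial x_i$. The graph with edge set
\begin{equation}
\cE=\{(i,j):t_i<t_j\}
\quad\text{has cycle rank}\quad g=|\cE|-|V|+1.
\end{equation}
A \emph{triangle} is a triple $(i,j,k)$ with $t_i<t_j<t_k$. We use the antisymmetric expression \eqref{Delta} for any three nodes and any $v\in\C^V$. For a triangle, put $\Pi_{ijk}=(t_j-t_i)(t_k-t_j)(t_k-t_i)$. Expansion of both sides gives
\begin{multline}
\frac{(v_j-v_i)(x_j-x_i)}{t_j-t_i}+\frac{(v_k-v_j)(x_k-x_j)}{t_k-t_j}\\
-\frac{(v_k-v_i)(x_k-x_i)}{t_k-t_i}
=\frac{\Delta_{ijk}(v)\Delta_{ijk}(x)}{\Pi_{ijk}}.
\label{area}
\end{multline}

The bilinear form of the $n$-wave system \cite{KvdL} is
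\begin{equation}
D_k\,\tau_{ij}\cdot\tau=\tau_{ik}\tau_{kj},\qquad
D_iD_j\,\tau\cdot\tau=-2\tau_{ij}\tau_{ji}
\qquad(i,j,k\text{ distinct}),
\label{bilinear}
\end{equation}
where $D_k$ is the Hirota derivative in $x_k$ \cite{Hirota}. With $B_{ij}=\tau_{ij}/\tau$ and $B_{ii}=0$, it reads
\begin{equation}
\partial_kB_{ij}=B_{ik}B_{kj},\qquad
\partial_i\partial_j\log\tau=-B_{ij}B_{ji}.
\label{nwave}
\end{equation}
We impose the similarity conditions
\begin{align}
&\sum_k\partial_k\log\tau=0,&&\sum_kt_k\partial_k\log\tau=\sum_k\theta_kx_k,
\label{sim1}\\
&\sum_k\partial_kB_{ij}=0,&&\sum_kt_k\partial_kB_{ij}=(x_i-x_j)B_{ij},
\label{sim2}
\end{align}
with constants $\theta_k$. For reductions of the three-wave system to Painlev\'e IV, see \cite{JKT}.

\begin{prop}\label{prop:Ham}
Define
\begin{equation}
H_i=\sum_j(x_i-x_j)B_{ij}B_{ji}-\sum_{j,k}(t_j-t_k)B_{ij}B_{jk}B_{ki}.
\end{equation}
Then \eqref{nwave}--\eqref{sim2} imply, for all $i\ne j$ and all $k$,
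\begin{gather}
(t_i-t_j)\,\partial_kB_{ij}=\frac{\partial H_k}{\partial B_{ji}},
\label{Ham}\\
\sum_j(t_i-t_j)B_{ij}B_{ji}=\theta_i.
\label{moment}
\end{gather}
\end{prop}
\begin{proof}
For $k\ne i,j$, \eqref{Ham} is the first equation of \eqref{nwave} multiplied by $t_i-t_j$. The operator $\cL_j=\sum_k(t_k-t_j)\partial_k$ does not contain $\partial_j$, and $\cL_jB_{ij}=(x_i-x_j)B_{ij}$. Hence
\begin{equation}
(t_i-t_j)\partial_iB_{ij}=(x_i-x_j)B_{ij}-\sum_k(t_k-t_j)B_{ik}B_{kj},
\end{equation}
which is \eqref{Ham} for $k=i$. Using $\cL_i$ instead gives the case $k=j$. Applying $\partial_i$ to $\cL_i\log\tau=\sum_k\theta_kx_k$ gives \eqref{moment}.
\end{proof}

When $t_i=t_j$, \eqref{Ham} is the algebraic relation
\begin{equation}
B_{ij}=\frac{1}{x_i-x_j}\sum_k(t_k-t_j)B_{ik}B_{kj}.
\label{CD}
\end{equation}
It says that every $H_k$ is stationary in the equal-time entries. Eliminating these entries therefore leaves a Hamiltonian system on $\C^{2|\cE|}$, with $\{B_{ij},B_{ji}\}=1/(t_i-t_j)$. The Hamiltonians are invariant under the torus action $B_{ij}\mapsto\lambda_iB_{ij}\lambda_j^{-1}$. By Noether's theorem, the left-hand sides of \eqref{moment} are first integrals. In the direction $\partial_v=\sum_kv_k\partial_k$, the system is
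\begin{equation}
(t_i-t_j)\partial_vB_{ij}=(v_i-v_j)(x_i-x_j)B_{ij}-\sum_k\Delta_{ijk}(v)B_{ik}B_{kj}.
\label{ODE}
\end{equation}

We remark that \eqref{Ham} is the compatibility condition of
\begin{equation}
\partial_\lambda\Psi=(\mathsf X-\lambda\mathsf T+[\mathsf T,B])\Psi,\qquad
\partial_k\Psi=(\lambda E_{kk}+[B,E_{kk}])\Psi,
\end{equation}
where $\mathsf X=\operatorname{diag}(x_i)$, $\mathsf T=\operatorname{diag}(t_i)$, and $E_{kk}$ is a matrix unit. The first equation is the linear system that \cite{Boalch} attaches to the complete multipartite graph $(V,\cE)$, with a one-dimensional space at each node.

We next describe the reduced phase space. For $f\in\C^{\cE}$, put
\begin{equation}
(\dv f)_k=\sum_{(k,j)\in\cE}f_{kj}-\sum_{(i,k)\in\cE}f_{ik},
\qquad W_\theta=\{f:\dv f=\theta\}.
\end{equation}
If $\sum_k\theta_k=0$, then $W_\theta$ is an affine space of dimension $g$. A \emph{cycle} is an integer vector of zero divergence. We identify a triangle with the cycle $\gamma=\mathbf 1_{ij}+\mathbf 1_{jk}-\mathbf 1_{ik}$.

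The lattice of cycles has a basis $\gamma_1,\dots,\gamma_g$ consisting of triangles. To see this, fix $a\in V_0$, $k\in V_1$ and $b\in V_{m+1}$, and let $a'$, $b'$ denote the other nodes of $V_0$, $V_{m+1}$. The edges $(a,j)$ and $(a',b)$ form a spanning tree. To the remaining edges assign, in this order,
\[
(i,j)\mapsto(a,i,j)\ \ (i\notin V_0),\quad
(a',j)\mapsto(a',j,b)\ \ (t_j<1),\quad
(a',b')\mapsto(a',k,b').
\]
Besides its own edge, each of these triangles contains only tree edges and earlier edges. So they form a basis.

Put
\begin{equation}
I_{ij}=(t_i-t_j)B_{ij}B_{ji}\quad((i,j)\in\cE),\qquad
B^\gamma=\prod_{e\in\cE}B_e^{\gamma_e},\qquad w_r=B^{\gamma_r}.
\end{equation}
Once the $B_e$ ($e\in\cE$) are inverted, the torus invariants form the ring
\begin{equation}
\cA=\C(x)\,[I_e:e\in\cE]\,[w_1^{\pm1},\dots,w_g^{\pm1}].
\end{equation}
It contains every $H_k$, and \eqref{ODE} makes $\partial_v$ a derivation of it. Equation \eqref{moment} says that $\dv I=\theta$. Since $\dv I$ is conserved, $\partial_v$ descends to the restriction $\cA_\theta$ of $\cA$ to $I\in W_\theta$. This is a domain of transcendence degree $2g$ over $\C(x)$.

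For a triangle $\gamma=(i,j,k)$, we shall use the invariants
\begin{equation}
\begin{aligned}
Y_\gamma&=B_{ij}B_{jk}B_{ki}=\frac{I_{ik}}{t_i-t_k}B^\gamma,\\
Y_{-\gamma}&=B_{ji}B_{kj}B_{ik}=\frac{I_{ij}I_{jk}}{(t_i-t_j)(t_j-t_k)}B^{-\gamma}.
\end{aligned}
\label{Y}
\end{equation}
On a solution of \eqref{nwave}, we have
\begin{equation}
I_{ij}=(t_j-t_i)\partial_i\partial_j\log\tau,\qquad
Y_\gamma+Y_{-\gamma}=-\partial_i\partial_j\partial_k\log\tau.
\label{IY}
\end{equation}

\section{Block two-directional Wronskian and Brownian bridges}
We call the nodes of $V_0$ \emph{initial} and those of $V_{m+1}$ \emph{final}. Both kinds are \emph{outer}, and the remaining nodes are \emph{inner}. Each outer node has a multiplicity $n_i\ge1$, with $\sum_{V_0}n_i=\sum_{V_{m+1}}n_i=N$. For inner nodes we set $n_i=0$. From now on,
\begin{equation}
\theta_i=n_i\ \ (i\text{ initial}),\qquad
\theta_i=0\ \ (i\text{ inner}),\qquad
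\theta_i=-n_i\ \ (i\text{ final}).
\end{equation}

Consider $N$ non-intersecting Brownian bridges $X_1,\dots,X_N$ on $[0,1]$, of which $n_a$ start at $x_a$ ($a\in V_0$) and $n_b$ end at $x_b$ ($b\in V_{m+1}$). The positions within each $V_l$ are taken to be distinct. We study
\begin{equation}
F(x)=\mathbb{E}\prod_{l=1}^m\prod_{r=1}^N\phi_l\bigl(X_r(T_l)\bigr),\qquad
\phi_l(y)=c^{(l)}+\sum_{i\in V_l}c_i\,\mathbf 1\{y\le x_i\},
\end{equation}
where $c^{(l)}$ and $c_i\ne0$ are fixed real constants. This includes all gap probabilities for finite unions of intervals. For outer nodes we set $c_i=1$.

For $(i,j)\in\cE$, let $Z$ be a single Brownian bridge from $(t_i,x_i)$ to $(t_j,x_j)$, and put
\begin{gather}
\kappa_{ij}(x)=\frac{(x_j-x_i)^2}{2(t_j-t_i)},\qquad
p_{ij}=\frac{e^{-\kappa_{ij}(x)}}{\sqrt{2\pi(t_j-t_i)}},\\
G_{ij}=p_{ij}\,\mathbb{E}\prod_{t_i<T_l<t_j}\phi_l\bigl(Z(T_l)\bigr).
\label{G}
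\end{gather}
For $t_i\ge t_j$, put $p_{ij}=G_{ij}=0$. Thus $G_{ij}$ is a convolution of heat kernels with the factors $\phi_l$ inserted, and it extends to an entire function of $x$. Differentiating an indicator pins the bridge at the corresponding node. Under the Galilean transformation $x_k\mapsto x_k+\epsilon_0+\epsilon t_k$, a shift of the integration variables gives
\begin{equation}
G_{ij}\mapsto e^{\chi_i-\chi_j}G_{ij},\qquad\chi_i=\epsilon x_i+\epsilon^2t_i/2.
\label{Galilei}
\end{equation}
These two observations give
\begin{equation}
\begin{gathered}
\partial_kG_{ij}=c_kG_{ik}G_{kj}\quad(k\ne i,j),\\
\sum_k\partial_kG_{ij}=0,\qquad
\sum_kt_k\partial_kG_{ij}=(x_i-x_j)G_{ij}.
\end{gathered}
\label{Gsystem}
\end{equation}
The system \eqref{Gsystem} expresses every derivative of $G_{ij}$ as a polynomial in $x$ and the $G_e$.

We introduce the block two-directional Wronskian
\begin{equation}
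\tau=\det M,\qquad
M=\bigl[\partial_a^\mu\partial_b^\nu G_{ab}\bigr]_{(a,\mu),(b,\nu)},
\label{tau}
\end{equation}
where $a\in V_0$, $0\le\mu<n_a$, $b\in V_{m+1}$ and $0\le\nu<n_b$. A superscript $0$ will mean that every $G_{ij}$ is replaced by $p_{ij}$. The Karlin--McGregor formula \cite{KM} and Andr\'eief's identity give, after confluence of the starting and ending points,
\begin{equation}
F=\tau/\tau^0
\label{Ftau}
\end{equation}
(cf.\ \cite{TW04,AvMV}). The denominator depends only on the outer nodes. It is nonzero by the extended total positivity of the Gaussian kernel \cite{Karlin}. Also $\tau\not\equiv0$, because $F$ has a nonzero limit when each inner node is sent suitably to $+\infty$ or $-\infty$.

We border $M$ by columns $P_j$ and rows $Q_i$, defined as follows.
\begin{itemize}
\item If $j$ is initial, $P_j$ is the unit column at position $(j,n_j-1)$. Otherwise its entries are $c_j\partial_a^\mu\partial_j^{n_j}G_{aj}$.
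\item If $i$ is final, $Q_i$ is the unit row at position $(i,n_i-1)$. Otherwise its entries are $\partial_i^{n_i}\partial_b^\nu G_{ib}$.
\end{itemize}
With $S_{ij}=c_j\partial_i^{n_i}\partial_j^{n_j}G_{ij}$, we put, for $i\ne j$,
\begin{equation}
\tau_{ij}=\det\begin{bmatrix}M&P_j\\Q_i&S_{ij}\end{bmatrix},\qquad
B_{ij}=\frac{\tau_{ij}}{\tau}=S_{ij}-Q_iM^{-1}P_j.
\label{B}
\end{equation}

\begin{thm}\label{thm:Wr}
The determinants \eqref{tau} and \eqref{B} satisfy the bilinear equations \eqref{bilinear} and the similarity conditions \eqref{sim1}, \eqref{sim2}. Hence $B$ solves \eqref{Ham} and \eqref{moment}. Moreover,
\begin{equation}
d\log\tau=\sum_{k\in V}H_k\,dx_k.
\label{tauH}
\end{equation}
\end{thm}

The proof is given in Appendix A. We call \eqref{B} the \emph{Wronskian solution}.

\section{Asymptotic behavior}
We first characterize the solution that gives the distribution of the top path. Assume that each $V_l$ with $1\le l\le m$ consists of a single node $l$, and that $\phi_l(y)=\mathbf 1\{y\le x_l\}$. The outer nodes are arbitrary. We move along the line $x=x^0+sv$, where $v_i=\sqrt{2t_i(1-t_i)}$. The Wronskian solution satisfies \eqref{ODE} for $t_i\ne t_j$, and by \eqref{nwave} it satisfies
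\begin{equation}
\frac{dB_{ij}}{ds}=\sum_kv_kB_{ik}B_{kj}\qquad(t_i=t_j).
\label{ODE2}
\end{equation}

Put $(\alpha_i,\beta_i)=(1-t_i,t_i)$ for inner nodes and $(\alpha_i,\beta_i)=(0,0)$ for outer nodes. Define
\begin{equation}
\rho_{ij}=\begin{cases}
\kappa_{ij}(v)&\text{if $i,j$ are inner and $t_i<t_j$},\\
\beta_i+\alpha_j&\text{otherwise}.
\end{cases}
\end{equation}

\begin{thm}\label{thm:BC}
The Wronskian solution is real analytic on the whole line. It is the only solution of \eqref{ODE} \textup{(}for $t_i\ne t_j$\textup{)} and \eqref{ODE2} such that, for some $\varepsilon>0$ and all $i\ne j$,
\begin{equation}
B_{ij}=B^0_{ij}+O\bigl(e^{-(\rho_{ij}+\varepsilon)s^2}\bigr)
\qquad(s\to+\infty).
\label{BC}
\end{equation}
Furthermore, $F(x^0)=\exp\bigl[-\int_0^\infty\sum_kv_kH_k\,ds\bigr]$.
\end{thm}
\begin{proof}
We have $F>0$, and $F\to1$ as $s\to+\infty$. So analyticity and the formula for $F$ follow from \eqref{Ftau} and \eqref{tauH}.

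We collect some properties of the exponents. By inspection, $\rho_{ij}=\kappa_{ij}(v)$ whenever $t_i<t_j$. For inner nodes, $(v_j-v_i)^2\le|v_j^2-v_i^2|$ gives $\kappa_{ij}(v)\le|1-t_i-t_j|$. Hence $\rho_{ij}\le\beta_i+\alpha_j$ in all cases. Next, for distinct $i,j,k$,
\begin{equation}
\rho_{ik}+\rho_{kj}\ge\rho_{ij},\quad\text{with strict inequality if $k$ is inner}.
\label{tri}
\end{equation}
If $k$ is outer, the left-hand side is $\beta_i+\alpha_j$. If $t_i<t_k<t_j$, the strict inequality follows from \eqref{area}, because $v$ is a strictly concave function of $t$. For inner $k$ we also have $\rho_{ik}+\beta_k>\beta_i$. Indeed, for $t_i<t_k$ this is the preceding case with $j$ final, and otherwise it is immediate. Likewise $\alpha_k+\rho_{kj}>\alpha_j$. These two inequalities settle the remaining cases, in which $\rho_{kj}=\beta_k+\alpha_j$ or $\rho_{ik}=\beta_i+\alpha_k$.

Differentiation under the integral sign gives
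\[
\partial_i^\mu\partial_j^\nu(G_{ij}-p_{ij})
=p_{ij}\,\mathbb{E}\Bigl[\pi_{\mu\nu}\cdot\Bigl(\prod_l\phi_l(Z(T_l))-1\Bigr)\Bigr],
\]
where $\pi_{\mu\nu}$ is a polynomial in $x_i$, $x_j$ and the $Z(T_l)$. By strict concavity, the mean of $Z(T_l)$ lies below $x_l$ by an amount that grows linearly in $s$. The Cauchy--Schwarz inequality then bounds this expression by $O(e^{-(\kappa_{ij}(v)+\varepsilon)s^2})$. The matrix $M^0$ is invertible and independent of $s$. So \eqref{BC} follows from \eqref{B}, with a smaller $\varepsilon$.

Formula \eqref{B} also gives $B^0_{ij}=O(\Omega_{ij})$, where
\[
\Omega_{ij}=\exp(-\rho_{ij}s^2+C\iota_{ij}s),
\]
$C$ is large, and $\iota_{ij}$ is the number of inner nodes among $i,j$. By \eqref{tri}, $\Omega_{ik}\Omega_{kj}=O(\Omega_{ij})$.

Let $\tilde B$ be another solution that satisfies \eqref{BC}, and put $y_{ij}=(\tilde B_{ij}-B_{ij})/\Omega_{ij}$. Then
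\[
y_{ij}'=\mu_{ij}(s)\,y_{ij}+O(|y|)
\]
with real $\mu_{ij}$. If $t_i<t_j$, the linear term of \eqref{ODE} contributes $-2\rho_{ij}s+O(1)$ to $\mu_{ij}$, and the weight contributes $2\rho_{ij}s+O(1)$. If $t_i\ge t_j$, both contributions are bounded below. Hence $(|y|^2)'\ge-C'|y|^2$ for large $s$, so a nonzero $y$ decays at most exponentially. Since $y=O(e^{-\varepsilon s^2})$, we conclude that $y=0$.
\end{proof}

In the setting of Theorem \ref{thm:main}, $B^0$ is explicit. Write $*=m+1$. Multiplying $p_{0j}$ by $e^{x_0^2/2}$ and $p_{i*}$ by $e^{x_*^2/2}$ does not change the Wronskians at $x_0=x_*=0$, and it turns $M^0$ into $\operatorname{diag}(\mu!/\sqrt{2\pi})$. Let $\mathrm{He}_\mu$ be the monic Hermite polynomials for the weight $e^{-y^2/2}$, and put
\begin{align*}
\varphi_j^\mu&=p_{0j}\Bigl(\frac{1-t_j}{t_j}\Bigr)^{\mu/2}\mathrm{He}_\mu\bigl(\sqrt2(s_j+s)\bigr),\\
\psi_i^\mu&=p_{i*}\Bigl(\frac{t_i}{1-t_i}\Bigr)^{\mu/2}\mathrm{He}_\mu\bigl(\sqrt2(s_i+s)\bigr).
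\end{align*}
The generating function of the $\mathrm{He}_\mu$ gives, for inner $i$ and $j$,
\begin{equation}
\begin{gathered}
B^0_{0*}=\frac{N!}{\sqrt{2\pi}},\qquad B^0_{0j}=\varphi_j^N,\qquad B^0_{i*}=\psi_i^N,\\
B^0_{*0}=-\frac{\sqrt{2\pi}}{(N-1)!},\qquad
B^0_{*j}=B^0_{*0}\varphi_j^{N-1},\qquad B^0_{i0}=B^0_{*0}\psi_i^{N-1},\\
B^0_{ij}=p_{ij}-\sqrt{2\pi}\sum_{\mu<N}\frac{\psi_i^\mu\varphi_j^\mu}{\mu!}\qquad(i\ne j).
\end{gathered}
\label{Hermite}
\end{equation}

\medskip
We now return to the general setting of Section 3 and consider all exponential orders at once. Let $\mathbb K$ be the field of formal sums $\sum_{r\le r_0}a_r(x)$, where $a_r$ is a homogeneous rational function of degree $r$. The degree of such a sum is that of its leading term. We adjoin indeterminates $z_e$ ($e\in\cE$) with $\partial_kz_e=z_e\,\partial_k\log p_e$. The \emph{slope} of $e=(i,j)$ is $\bar q_e=(x_j-x_i)/(t_j-t_i)$. A \emph{flow} is a point of $W_\theta$ with nonnegative integer coordinates, and $|\cdot|$ denotes the Euclidean norm.

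\begin{prop}\label{prop:expansion}
There is a homomorphism of $\C(x)$-algebras $\C(x)[G_e:e\in\cE]\to\mathbb K[z_e:e\in\cE]$ that commutes with all $\partial_k$ and sends $\tau$ to
\begin{equation}
\hat\tau=\sum_{\text{flows }f}A_f\,z^f,\qquad
\deg A_f=\tfrac12|\theta|^2-|f|^2.
\label{flows}
\end{equation}
All denominators in the images of the $G_e$ are products of differences of slopes. The leading term of $A_f$ is a nonzero constant times a product of integer powers of such differences.
\end{prop}

The proof is given in Appendix B. The form of \eqref{flows} is modeled on the Fourier expansions of Painlev\'e $\tau$-functions (see \cite{BLMST}). For the one-time GUE, the flow with one unit through the inner node corresponds to the correction $s^{2N-3}e^{-s^2}$ computed in \cite{Kakei}.

The degree in \eqref{flows} is strictly concave in $f$. Any one flow can therefore be made dominant by rescaling $z$, and this gives the following density statement.

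\begin{prop}\label{prop:dense}
For the Wronskian solution, no $B_e$ with $e\in\cE$ vanishes identically, so that elements of $\cA$ can be evaluated on it. Suppose that $\Phi\in\cA$ has degree at most $d$ in $I$ and vanishes on the Wronskian solution. If all outer multiplicities are at least $(gd+1)|\cE|$, then $\Phi=0$ in $\cA_\theta$.
\end{prop}
\begin{proof}
Fix a flow $f$, a vector $\xi\in\C^V$ with pairwise distinct slopes, and $\zeta\in(\C^*)^{\cE}$. We apply the homomorphism of Proposition \ref{prop:expansion}, carry out all differentiations, and then substitute
\begin{equation}
x=L\xi,\qquad z_e=\zeta_eL^{2f_e}.
\end{equation}
All quantities become formal Laurent series in $1/L$, and algebraic identities are preserved. Write
\[
\hat\tau=A_fz^f\Bigl(1+\sum_{\gamma\ne0}\frac{A_{f+\gamma}}{A_f}z^\gamma\Bigr),
\]
where $\gamma$ runs over the cycles for which $f+\gamma$ is a flow. By \eqref{flows}, the term with index $\gamma$ has exact order $L^{-|\gamma|^2}$. Each derivative raises its order by at most one. A nonzero cycle has $|\gamma|^2\ge3$, with equality exactly when $\gamma$ or $-\gamma$ is a triangle. An $r$-th derivative of $\log A_f$ is $O(L^{-r})$. Hence \eqref{IY} gives
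\begin{equation}
I_e=f_e+O(L^{-1}).
\label{Ilimit}
\end{equation}
Every edge lies on a path from an initial to a final node, so it is used by some flow. This proves the first assertion.

Now let all $f_e$ be positive, and let $\gamma=(i,j,k)$ be a triangle. By \eqref{area}, $\log z^\gamma$ has the same derivatives as $-\Delta_{ijk}(x)^2/(2\Pi_{ijk})$. It therefore depends on $x_i,x_j,x_k$ and on no other variable, and these three partial derivatives are nonzero at $\xi$. So only $\pm\gamma$ contribute to the leading order of $\partial_i\partial_j\partial_k\log\hat\tau$, and
\begin{equation}
Y_\gamma+Y_{-\gamma}=a_\gamma\zeta^\gamma+b_\gamma\zeta^{-\gamma}+O(L^{-1}),
\label{Ylimit}
\end{equation}
where $a_\gamma$ and $b_\gamma$ are nonzero and independent of $\zeta$.

By \eqref{Y} and \eqref{Ilimit}, the product $Y_\gamma Y_{-\gamma}$ has a finite nonzero limit. Since the sum is bounded, each factor has a finite nonzero limit too. Thus $w$ tends to a point $w^*(\zeta)\in(\C^*)^g$. As $\zeta$ varies, the limits in \eqref{Ylimit} for $\gamma_1,\dots,\gamma_g$ fill all of $\C^g$. By \eqref{Y}, they are the images of the points $w^*(\zeta)$ under one algebraic map $(\C^*)^g\to\C^g$. These points are therefore Zariski dense in $(\C^*)^g$.

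Suppose that $\Phi\ne0$ in $\cA_\theta$. Clear its denominators in $x$, and let $\Phi_{\rm top}\ne0$ be the part of highest degree in $x$ of its restriction to $W_\theta$. The leading power of $L$ in the identity $\Phi=0$ gives $\Phi_{\rm top}(\xi,f,w^*(\zeta))=0$. By density, $\Phi_{\rm top}$ vanishes identically in $x$ and $w$ whenever $I$ is a positive flow.

For each edge, send $gd+1$ units along a path through it from an initial to a final node. The assumption on the multiplicities allows us to complete this to a flow $f$, using direct edges from $V_0$ to $V_{m+1}$. All the points $f+\sum_rk_r\gamma_r$ with $k_r\in\{0,\dots,d\}$ are then positive flows. A polynomial of degree at most $d$ that vanishes on this grid vanishes on $W_\theta$. Hence $\Phi_{\rm top}=0$, a contradiction.
\end{proof}

\section{Order of the differential equation}
It remains to show that the derivatives of $\log\tau$ in a single direction detect all $2g$ coordinates of the reduced phase space.

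\begin{prop}\label{prop:triangles}
The elements $Y_{\pm\gamma}$ of $\cA_\theta$, where $\gamma$ runs over all triangles, generate a field of transcendence degree $2g$ over $\C$.
\end{prop}
\begin{proof}
By \eqref{Y}, it suffices to show that the products $I_{ij}I_{jk}I_{ik}$ define a map on $W_\theta$ whose differential is injective at some point. Take $f\in W_\theta$ with all $f_e\ne0$, and write a vector in the kernel as $fy=(f_ey_e)_e$. Then
\[
\dv(fy)=0,\qquad y_{ij}+y_{jk}+y_{ik}=0\quad\text{for every triangle}.
\]
We set $y_{ji}=y_{ij}$. For nodes $i,j,k,l$ at four distinct times, the four triangle relations give $y_{ij}=y_{kl}$.

If $m\ge3$, each edge has a triangle whose times differ from those of the edge. Hence $3y_e=0$.

If $m=2$, then $y$ takes one value $y_1$ on $V_0\times V_1$ and $V_2\times V_3$, one value $y_2$ on $V_0\times V_2$ and $V_1\times V_3$, and one value $y_3$ on the remaining edges. Their sum is zero. Let $f^{ll'}$ be the sum of $f$ over $V_l\times V_{l'}$. Summing the divergences of $fy$ and $f$ over $V_1$, and then over $V_2$, gives
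\[
(y_3-y_1)f^{12}+(y_2-y_1)f^{13}=0,\qquad
(y_3-y_1)f^{12}+(y_2-y_1)f^{02}=0.
\]
Adding to $f$ a triangle in $V_0\times V_1\times V_2$ changes both $f^{12}$ and $f^{13}-f^{02}$. So both are nonzero for generic $f$, and then $y=0$.

If $m=1$, put $\epsilon_e=-1$ on $V_0\times V_2$ and $\epsilon_e=1$ elsewhere. The vector $(\epsilon_ey_e)_e$ is orthogonal to all triangles, and hence to all vectors of zero divergence. Therefore $\sum_e\epsilon_ef_e|y_e|^2=0$. Adding a large multiple of the sum of all triangles to a real point of $W_\theta$ makes every $\epsilon_ef_e$ positive. For this $f$ we get $y=0$.
\end{proof}

Let $\Theta$ be the space of vectors $\theta\in\C^V$ that vanish on the inner nodes and have sum zero.

\begin{thm}\label{thm:order}
Let $v\in\mathbb R^V$ satisfy $\Delta_{ijk}(v)\ne0$ for every triangle, and put $R=\partial_v\log\tau$. \textup{(}If $v$ vanishes on the outer nodes, then $R=\partial_v\log F$.\textup{)}
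\begin{enumerate}
\item[\textup{(i)}] There is a nonzero polynomial in $x$, $\theta\in\Theta$ and $R,\partial_vR,\dots,\partial_v^{2g}R$ that vanishes for all choices of the multiplicities.
\item[\textup{(ii)}] There is $c>0$, independent of the multiplicities, such that every nontrivial polynomial relation over $\C(x)$ among $R,\partial_vR,\dots,\partial_v^{2g-1}R$ has degree at least $c\min_{i\text{ outer}}n_i$.
\end{enumerate}
In particular, the order $2g$ in \textup{(i)} cannot be lowered.
\end{thm}
\begin{proof}
Define $\sigma_r=\partial_v^r\sum_kv_kH_k\in\cA$. These elements do not depend on the multiplicities. By Theorem \ref{thm:Wr}, the value of $\sigma_r$ on the Wronskian solution is $\partial_v^rR$.

(i) The restriction of $\cA$ to $\theta=\dv I\in\Theta$ is a domain whose fraction field has transcendence degree $2g$ over $\C(x,\theta)$. So $\sigma_0,\dots,\sigma_{2g}$ are algebraically dependent there.

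(ii) By \eqref{nwave} and \eqref{sim1}, the identity
\begin{equation}
\sigma_1=\frac12\sum_{i\ne j}(v_i-v_j)^2B_{ij}B_{ji}
\label{sigma1}
\end{equation}
holds on the Wronskian solution. Let $C\ge1$ be an integer that bounds the degrees in $I$ of $\sigma_0,\dots,\sigma_{2g-1}$ and of the right-hand side of \eqref{sigma1}. Suppose that there is a relation of degree $d\ge1$, and that all outer multiplicities are at least $(gCd+1)|\cE|$. By Proposition \ref{prop:dense}, both this relation and \eqref{sigma1} hold in $\cA_\theta$. We shall derive a contradiction, which proves (ii) with $c=1/(2gC|\cE|)$.

Filter $\cA_\theta$ by the degree in $x$ of the coefficients, that is, the degree of the numerator minus that of the denominator. Write $O_r$ for elements of degree at most $r$. By \eqref{CD}, the equal-time entries of $B$ have degree at most $-1$. By \eqref{ODE}, $\partial_v$ raises the degree by at most one. For $(i,j)\in\cE$, \eqref{ODE} gives
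\[
\partial_v(B_{ij}B_{ji})=\sum_k\frac{\Delta_{ijk}(v)}{t_j-t_i}
\bigl(B_{ij}B_{jk}B_{ki}+B_{ji}B_{kj}B_{ik}\bigr).
\]
We insert this in the derivative of \eqref{sigma1} and collect the three edges of each triangle by means of \eqref{area}. The result is
\begin{equation}
\sigma_2=\sum_{\text{triangles }\gamma}
\frac{\Delta_\gamma(v)^3}{\Pi_\gamma}\,(Y_\gamma+Y_{-\gamma})+O_{-1}.
\label{sigma2}
\end{equation}
Equations \eqref{ODE} and \eqref{area} also give
\begin{equation}
\partial_vY_{\pm\gamma}=\omega_{\pm\gamma}Y_{\pm\gamma}+O_0,\qquad
\omega_{\pm\gamma}=\mp\frac{\Delta_\gamma(v)\Delta_\gamma(x)}{\Pi_\gamma}.
\end{equation}
The linear forms $\omega_{\pm\gamma}$ are pairwise distinct, since $\omega_\gamma$ involves exactly the three nodes of $\gamma$.

Fix a signed triangle $\delta$. Apply to \eqref{sigma2}, one after another, the operators
\[
(\omega_\delta-\omega_{\delta'})^{-1}(\partial_v-\omega_{\delta'}),\qquad\delta'\ne\delta.
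\]
Each of them preserves $O_{-1}$. Modulo $O_{-1}$, it acts diagonally on combinations of the $Y$'s with coefficients of degree at most $0$. It removes the term in $Y_{\delta'}$ and fixes the term in $Y_\delta$. Hence the field
\[
\mathcal F=\C(x)(\sigma_0,\sigma_1,\sigma_2,\dots)\subset\operatorname{Frac}\cA_\theta
\]
contains an element $\tilde Y_\delta=Y_\delta+O_{-1}$ for every $\delta$.

By Proposition \ref{prop:triangles}, some $2g$ of the $Y_\delta$ are algebraically independent over $\C$. The corresponding $\tilde Y_\delta$ are algebraically independent over $\C(x)$, because the part of highest degree in $x$ of a relation among them would be a relation among the $Y_\delta$. So $\mathcal F$ has transcendence degree $2g$ over $\C(x)$.

On the other hand, the assumed relation makes some $\sigma_r$ with $r<2g$ algebraic over $\C(x)(\sigma_0,\dots,\sigma_{r-1})$. Differentiating its minimal polynomial shows that $\C(x)(\sigma_0,\dots,\sigma_r)$ is closed under $\partial_v$, and hence equals $\mathcal F$. Its transcendence degree is at most $r$, which is the desired contradiction.

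The last assertion follows from (ii), since the vectors $\theta$ with all multiplicities above any given bound are Zariski dense in $\Theta$.
\end{proof}

For example, take one observation time, $p$ starting points, $q$ ending points and $r$ interval endpoints. The exact order is then $2(p-1)(q-1)+2r(p+q-1)$. For $p=q=1$ and $r=2$, this agrees with the dimension of the coupled Painlev\'e IV system in \cite{WuXu}.

We remark that the degree must appear in (ii). For fixed multiplicities, $R$ and its derivatives are rational in $x$ and the $g$ monomials $G^{\gamma_r}$, so an equation of order at most $g$ exists. For the one-time GUE, this is the familiar fact that the relevant solution of Painlev\'e IV comes from a Riccati equation.

\begin{proof}[Proof of Theorem \ref{thm:main}]
With $t=(1+e^{-2u})^{-1}$, the process $\sqrt{2t(1-t)}\,A(u)$ is a Hermitian Brownian bridge. Its eigenvalues are $N$ non-intersecting bridges from $0$ to $0$. Hence $F_N=F$, where each $V_l$ is a single node. The graph is complete on $m+2$ nodes, so $2g=m(m+1)$. The Hamiltonian \eqref{Hintro} equals $\sum_kv_kH_k$, and (i) is Theorem \ref{thm:BC}.

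Strict concavity gives $\Delta_{ijk}(v)\ne0$. There are no equal-time entries, so the $\sigma_r$ are polynomial in $x$. We may therefore set $x_0=x_{m+1}=0$ before taking the dependence in Theorem \ref{thm:order}(i). The relation holds in a domain, so we may also divide it by the greatest common divisor in $\C[N]$ of its coefficients. It is then nontrivial for every $N$.

Finally, $\tau$ and $\tau^0$ both satisfy \eqref{sim1}, so $F$ is Galilean invariant. A relation on $x_0=x_{m+1}=0$ therefore extends, with the same degree, to all $x$ by the substitution $x_k\mapsto x_k-(1-t_k)x_0-t_kx_{m+1}$. Any separate dependence of the coefficients on $s$ is removed by giving $s$ a generic value at fixed $x$. So (iii) follows from Theorem \ref{thm:order}(ii). The relation found above thus has order exactly $m(m+1)$, which proves (ii).
\end{proof}

\section*{Appendices}
\renewcommand{\theequation}{A.\arabic{equation}}
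\setcounter{equation}{0}
\subsection*{Appendix A: Proof of Theorem \ref{thm:Wr}}
The first step is the standard calculation for Gram-type determinants and binary Darboux transformations \cite{Hirota,MS}.

For initial $k$, let $\Lambda_k$ be the nilpotent matrix whose left action replaces the row $(k,\mu)$ by the row $(k,\mu+1)$ for $\mu<n_k-1$, and replaces all other rows by zero. For other $k$, let $\Lambda_k=0$. Define $\Lambda_k'$ in the same way for final $k$, acting on columns from the right. For $i,j\ne k$, we have
\begin{equation}
\begin{aligned}
\partial_kM&=\Lambda_kM+M\Lambda_k'+P_kQ_k,&
\partial_kS_{ij}&=S_{ik}S_{kj},\\
\partial_kP_j&=\Lambda_kP_j+P_kS_{kj},&
\partial_kQ_i&=Q_i\Lambda_k'+S_{ik}Q_k.
\end{aligned}
\label{Gram}
\end{equation}
For inner $k$, these are derivatives of the first equation of \eqref{Gsystem}. For outer $k$, they say that $\partial_k$ raises by one the order of differentiation in the rows or columns belonging to $k$. Note that $S_{ik}S_{ki}=0$, since one of the factors vanishes identically.

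The matrices $\Lambda_k$ and $\Lambda_k'$ are traceless, so
\begin{equation}
h_k:=\partial_k\log\tau=Q_kM^{-1}P_k.
\end{equation}
They also cancel in the derivative of $Q_iM^{-1}P_j$, and we obtain
\begin{equation}
\partial_k\bigl(S_{ij}-Q_iM^{-1}P_j\bigr)
=\bigl(S_{ik}-Q_iM^{-1}P_k\bigr)\bigl(S_{kj}-Q_kM^{-1}P_j\bigr).
\label{Schur}
\end{equation}
The cases $i\ne j$ and $i=j$ are the two equations \eqref{nwave}.

Next we check the similarity conditions. They play the role of the commutator identities of \cite{TW04} and the lowest Virasoro constraints of \cite{AvM}. By \eqref{Galilei}, a Galilean transformation acts as
\begin{equation}
\partial_i^\mu\partial_j^\nu G_{ij}\mapsto
e^{\chi_i-\chi_j}(\partial_i+\epsilon)^\mu(\partial_j-\epsilon)^\nu G_{ij}.
\label{boost}
\end{equation}
Apart from the exponential factors, these are unitriangular row and column operations. Hence $\tau$ is multiplied by $\exp\sum_k\theta_k\chi_k$.

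Let $\theta'$ be obtained from $\theta$ by raising $\theta_i$ by one and lowering $\theta_j$ by one. Expanding along any unit row or column, we see that $\tau_{ij}$ is a constant multiple of the block Wronskian with rows $(k,\mu)$, $0\le\mu<\theta_k'$, and columns $(k,\nu)$, $0\le\nu<-\theta_k'$. It is therefore multiplied by $\exp\sum_k\theta'_k\chi_k$. This proves \eqref{sim1} and \eqref{sim2}.

It remains to prove $h_i=H_i$. Suppose first that $i$ is not final, and put
\[
C_j=\partial_iS_{ij}-(\partial_iQ_i)M^{-1}P_j\qquad(j\in V).
\]
For $k\ne i$, \eqref{Gram} gives $\partial_k(\partial_iQ_i)=(\partial_iQ_i)\Lambda_k'+(\partial_iS_{ik})Q_k$. The calculation that led to \eqref{Schur} now yields
\begin{equation}
\partial_kC_i=C_kB_{ki},\qquad\partial_iB_{ik}=C_k-h_iB_{ik}.
\end{equation}
Each monomial of $H_i$ contains exactly one factor of the form $B_{ki}$, so $\sum_kB_{ki}\,\partial H_i/\partial B_{ki}=H_i$. Using \eqref{Ham} and \eqref{moment}, we find
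\begin{equation}
\cL_iC_i=\sum_k(t_k-t_i)(\partial_iB_{ik}+h_iB_{ik})B_{ki}=-H_i-n_ih_i.
\label{LC}
\end{equation}

On the other hand, $\tau C_i$ is the determinant of $M$ bordered by the row $\partial_iQ_i$, the column $P_i$ and the corner entry $0$. We apply \eqref{boost} to it. The exponential factor is the same as for $\tau$, and the unitriangular operations inside $M$ have no effect. In particular, for initial $i$ they fix the unit column $P_i$. The bordering row becomes $\partial_iQ_i+(n_i+1)\epsilon Q_i+O(\epsilon^2)$. Hence
\[
\cL_iC_i=-(n_i+1)h_i.
\]
Comparison with \eqref{LC} gives $h_i=H_i$.

For final $i$ we use the time reversal $t\mapsto1-t$. It transposes $M$, replaces $B_{ij}$ by $(c_j/c_i)B_{ji}$, and leaves every $H_k$ unchanged. This completes the proof. \qed

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\subsection*{Appendix B: Proof of Proposition \ref{prop:expansion}}
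We first show that the $G_e$ are algebraically independent over $\C(x)$. For each inner time $T_l$, choose a subset $V_l^+\subset V_l$ with $c^{(l)}+\sum_{i\in V_l^+}c_i\ne0$. Put $\xi_i=t_i(1-t_i)$ on these subsets and $\xi_i=-t_i(1-t_i)$ at all other nodes. At every intermediate time $T_l$, the chord of an edge has absolute value strictly less than $T_l(1-T_l)$. Hence \eqref{G} gives, for this $\xi$ and for all nearby ones,
\[
G_e(L\xi)\sim C_e\,e^{-L^2\kappa_e(\xi)}\quad(L\to+\infty),\qquad C_e\ne0.
\]
The quadratic forms $\kappa_e$ are linearly independent, since $x_ix_j$ occurs only in $\kappa_{ij}$. For generic $\xi$, distinct monomials in the $G_e$ therefore have distinct exponential rates. This excludes any nontrivial relation with polynomial coefficients.

Consequently, every solution of \eqref{Gsystem} in $\mathbb K[z]$ defines a homomorphism that commutes with the $\partial_k$. We now construct such a solution.

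We call a copy of an edge $e=(i,j)$ a \emph{strand}. To each strand we attach a variable $q=\bar q_e+\eta$. The $\eta$ of different strands are independent formal centered Gaussian variables, with $\langle\eta^2\rangle=-1/(t_j-t_i)$. Let $\Xi$ be a rational function of the $q$'s whose denominator is a product of differences of variables on different edges. Its average $\langle\Xi\rangle\in\mathbb K$ is defined by expanding in powers of the $\eta$'s and applying Wick's rule.

Wick's rule gives $\langle\eta\,\Xi\rangle=-\langle\partial\Xi/\partial q\rangle/(t_j-t_i)$. So the contribution of one strand to the derivatives of $z_e\langle\Xi\rangle$ is simple: $\partial_i$ inserts the factor $q$ in the average, and $\partial_j$ inserts $-q$. Put
\begin{equation}
\hat G_{ij}=\sum z_{e_1}\cdots z_{e_r}
\Bigl\langle\prod_{l=1}^{r-1}\frac{c_{k_l}}{q_{l+1}-q_l}\Bigr\rangle.
\label{Ghat}
\end{equation}
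The sum is over the directed paths $i=k_0\to k_1\to\dots\to k_r=j$, and $q_l$ belongs to $e_l=(k_{l-1},k_l)$. The derivative $\partial_{k_l}$ cancels the denominator at $k_l$, and the average then factorizes. This gives the first equation of \eqref{Gsystem}. The other two hold because differences of slopes are Galilean invariant.

We now expand the determinant $\hat\tau$. A term consists of $N$ paths that join the rows bijectively to the columns. The row $(a,\mu)$ contributes the factor $q^\mu$, and the column $(b,\nu)$ contributes $(-q)^\nu$. The numbers $f_e$ of paths on the edges form a flow $f$.

Label the $f_e$ strands on each edge. For a given term, this can be done in $\prod_ef_e!$ ways. A labeled term is the same as an independent choice, at each node, of one bijection:
\begin{itemize}
\item from the rows to the outgoing strands, at an initial node;
\item from the incoming to the outgoing strands, at an inner node;
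\item from the incoming strands to the columns, at a final node.
\end{itemize}
Changing one of these bijections by a transposition changes the induced bijection from rows to columns by a transposition. So the sign of the term is, up to a constant sign, the product of the signs at the nodes. The sum over the bijections gives a Vandermonde determinant at each outer node and a Cauchy determinant at each inner node. Thus $A_f$ is a nonzero constant times
\begin{equation}
\Biggl\langle\prod_{k\in V}
\frac{\prod_{\alpha<\alpha'}(q_\alpha-q_{\alpha'})\prod_{\beta<\beta'}(q_\beta-q_{\beta'})}
{\prod_{\alpha,\beta}(q_\beta-q_\alpha)}\Biggr\rangle,
\label{Af}
\end{equation}
where $\alpha,\alpha'$ run over the strands entering $k$, and $\beta,\beta'$ over those leaving $k$.

Two strands on the same edge contribute $\pm(\eta-\eta')^2$, with one factor coming from each end of the edge. Every other factor has a difference of slopes as its leading term. Up to sign, the coefficient of the leading term of \eqref{Af} is therefore a product over the edges of GUE normalization constants \cite{Mehta},
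\[
\Bigl\langle\prod_{1\le\alpha<\alpha'\le f_e}(\eta_\alpha-\eta_{\alpha'})^2\Bigr\rangle
=\langle\eta^2\rangle^{f_e(f_e-1)/2}\prod_{r=1}^{f_e}r!\ne0.
\]
At the node $k$, two distinct edges $e,e'$ contribute the degree $f_ef_{e'}$ if both enter or both leave, and $-f_ef_{e'}$ otherwise. These contributions add up to $\frac12\bigl(\theta_k^2-\sum_{e\ni k}f_e^2\bigr)$. Summing over $k$ gives the degree stated in \eqref{flows}. \qed

\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}
\subsection*{Appendix C: Reduction to Painlev\'e IV}
Take $m=1$, $(t_0,t_1,t_2)=(0,\frac12,1)$, $x_0=x_2=0$ and $x_1=x=s/\sqrt2$. Put $h=\partial_1\log\tau$. Equations \eqref{nwave}, \eqref{sim1} and \eqref{moment} give
\[
B_{01}B_{10}=B_{12}B_{21}=\frac{h_x}{2},\qquad
B_{02}B_{20}=-N-\frac{h_x}{4}.
\]
There is one triangle $\gamma$. By \eqref{IY} and by $h=H_1$,
\[
Y_\gamma+Y_{-\gamma}=-\frac{h_{xx}}{4},\qquad
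Y_{-\gamma}-Y_\gamma=h-xh_x.
\]
Since $Y_\gamma Y_{-\gamma}$ is the product of the three quantities $B_{ij}B_{ji}$, we obtain
\begin{equation}
\frac{h_{xx}^2}{16}-(h-xh_x)^2+h_x^2\Bigl(N+\frac{h_x}{4}\Bigr)=0.
\end{equation}
With $h=\sqrt2R$, $h_x=2R'$ and $h_{xx}=2\sqrt2R''$, this is \eqref{sigmaP4}.

\end{document}
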